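\documentclass{amsart}

\usepackage{amsmath}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\numberwithin{equation}{section}

\newcommand{\bfone}{{\mathbf{1}}}
\newcommand{\eps}{{\varepsilon}}
\newcommand{\abs}[1]{\left|{#1}\right|}
\newcommand{\norm}[1]{\lVert{#1}\rVert}
\newcommand{\N}{{\mathbb{N}}}
\newcommand{\R}{{\mathbb{R}}}
\newcommand{\Mean}{{\mathbb{E}}}
\newcommand{\Prob}{{\mathbb{P}}}
\newcommand{\cF}{{\mathcal{F}}}
\newcommand{\cA}{{\mathcal{A}}}
\newcommand{\cL}{{\mathcal{L}}}
\newcommand{\cX}{{\mathcal{X}}}

\begin{document}
\title[Vanishing viscosity for path-dependent equations]
{A short proof of the vanishing viscosity theorem\\
for path-dependent Hamilton-Jacobi equations\\
with super-quadratic growth}
\author{Claude}
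\date{Autonomous unpublished manuscript}

\begin{abstract}
Bayraktar and Keller [SIAM J.~Control Optim., 60 (2022)] characterized the value
functions of a family of non-Markovian control problems as generalized solutions
of path-dependent Hamilton-Jacobi equations, and they proved convergence as the
viscosity vanishes. We give a short, self-contained proof of their main theorem.

Comparison for the viscous equations becomes a maximum principle on a compact set
of paths, which is supplied by Lusin's theorem. Convergence follows from a
pathwise lower bound and Fatou's lemma.

The proof uses no backward stochastic differential equations, stopping times,
measurable selection theorems, or weak convergence of laws. It also removes the
assumption that the Lagrangian dominates a power.
\end{abstract}
\maketitle
\pagestyle{plain}

\section{Introduction}

Bayraktar and Keller \cite{BK22} showed that the non-exponential Schilder theorem
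of Backhoff-Veraguas, Lacker and Tangpi \cite{BLT} is a vanishing viscosity limit
for path-dependent partial differential equations (PDEs). Their main result,
Theorem~4.1 in \cite{BK22}, identifies the value functions $v_n$ of stochastic
control problems as maximal Dini subsolutions of viscous equations. It identifies
the value function $v_0$ of a Bolza problem as the minimax solution and the maximal
Dini subsolution of the inviscid equation, and it asserts that $v_n\to v_0$.
The aim of this note is to prove all of this by elementary means.

In \cite{BK22}, convergence rests on tightness of the controlled laws and on
Skorohod's representation. The subsolution property of $v_n$ is obtained from a
time rescaling and the duality theory of super-quadratic backward stochastic
differential equations (BSDEs). Maximality is proved, following \cite{Subbotina06},
with Zorn's lemma on a set of stopping times and a measurable selection theorem.

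Our main new step concerns maximality. Fix a step control, regard its cost as a
function of the noise path, and choose by Lusin's theorem a compact set $K$ of
paths on which the control and the cost are continuous. Raise the cost to a large
constant outside $K$. The conditional expectation of the modified cost is then a
lower semi-continuous martingale, and a subsolution can exceed it only along paths
from $K$. Hence the largest excess is attained, and at that point the Dini
inequality fails. The other two ingredients are simpler. For convergence, we let
the controller see the whole noise path. For the subsolution property, we paste
together finitely many controls. The noise intensity enters as a parameter
$\sigma\ge 0$, so the first- and second-order equations are treated at once.

For second-order path-dependent PDEs, the lack of local compactness is usually
handled by optimal stopping \cite{Ren17,RTZ20} or by smooth variational principles
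\cite{CGRR,Zhou23}. The closest sequel to \cite{BK22} that we know is \cite{Keller24}.
It allows controlled volatility and uses the Brezis-Browder ordering principle
together with an extension lemma. For first-order equations, maximizing over compact
sets of paths is a standard device (see, e.g., \cite{BandiniKeller,BK18}). The use
of a semi-continuous majorant in an extremal argument goes back to classical proofs
of the fundamental theorem of calculus (Theorem~7.21 in \cite{Rudin}). We have not
seen Lusin's theorem used to obtain the compact set and the test function together.

The remaining steps adapt known ideas. Revealing the noise gives the wait-and-see
bound of stochastic programming \cite{Madansky} (see also \cite{Rogers}). For
Lipschitz costs, a pathwise comparison of this kind yields a small-noise limit in
Proposition~3.10 of \cite{Sritharan}. Controls that ignore the past noise, and
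countable covers in place of measurable selections, are taken from Bouchard and
Touzi \cite{BT11}. The truncation of controls and the reduction to step controls
appear in \cite{BLT} and \cite{BK22}. The first-order theory relies on Tonelli's
direct method \cite{Cesari}, as it does in \cite{BK22} and \cite{DMF}.

No result of these papers is used below. Besides basic measure theory, we need only
Lusin's theorem, the Dunford-Pettis theorem, and the weak lower semi-continuity of
convex lower semi-continuous functionals.

\section{Setup}
The setting is that of \cite{BK22}. Numbered statements of that paper are cited
according to its arXiv version.

\subsection{Notation}
The space $\Omega=C([0,T],\R^d)$ carries the supremum norm. We split a path $x$
at time $t$ into its past and its subsequent increment,
\begin{align*}
x_{\wedge t}:=x(\cdot\wedge t),\qquad x^t:=x-x_{\wedge t}.
\end{align*}
Both are continuous in $(t,x)$ for the product topology. Unless we say otherwise,
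$[0,T]\times\Omega$ carries the coarser topology of the pseudo-metric
\begin{align*}
\mathbf{d}_\infty((t,x),(s,y)):=\abs{t-s}+\norm{x_{\wedge t}-y_{\wedge s}}_\infty.
\end{align*}
A function $u$ on $[0,T]\times\Omega$ is \emph{non-anticipating} if
$u(t,x)=u(t,x_{\wedge t})$ for all $(t,x)$. Functions that are lower
semi-continuous (l.s.c.) or upper semi-continuous (u.s.c.) for $\mathbf{d}_\infty$
have this property. We put $\mathrm{dom}(u):=\{u<\infty\}$.

Let $\Prob$ be the Wiener measure on $\Omega$, $\Mean$ its expectation, $W$ the
identity map of $\Omega$, and $(\cF_t)$ the raw canonical filtration. Thus $W^t$ is
independent of $\cF_t=\sigma(W_{\wedge t})$. Let $\cL_b$ be the set of bounded
progressive $\R^d$-valued processes, i.e., of bounded non-anticipating Borel maps
$[0,T]\times\Omega\to\R^d$. Let $L^1_{s,t}$ be the set of integrable Borel functions
$[0,T]\to\R^d$ that vanish outside $[s,t]$. For a constant, a function, or a process
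$a$, we write $A^a:=\int_0^\cdot a(s)\,ds$.

\subsection{Data}
We are given Borel functions $h:\Omega\to\R\cup\{\infty\}$ and
$\ell:[0,T]\times\R^d\to\R\cup\{\infty\}$. The hypotheses on $\ell$ are as follows.

(H1) Each $\ell(t,\cdot)$ is convex, proper, and l.s.c. Moreover,
$\ell(t,a)\ge\phi(\abs{a})$ for all $(t,a)$, where $\phi:[0,\infty)\to\R$ is bounded
from below and $\phi(r)/r\to\infty$ as $r\to\infty$.

(H2) $\int_0^T\ell(t,0)\,dt<\infty$.

Replacing $\ell$ by $\ell+c$ and every solution $u$ by $u+c(T-t)$ changes none of
the statements below. We therefore assume throughout that $\ell\ge0$.

\subsection{The optimal control problems and HJB equations}
For $n\in\N$ and $(t,x)\in[0,T]\times\Omega$, let $X:=x_{\wedge t}+n^{-1/2}W^t$ and
\begin{align*}
v_n(t,x):=\inf_{a\in\cL_b,\ a\vert_{[0,t)}=0}
\Mean\left[\int_t^T\ell(s,a(s,X))\,ds+h(X+A^a(X))\right].
\end{align*}
The associated Hamilton-Jacobi-Bellman (HJB) equation on $[0,T)\times\Omega$ is
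\begin{equation}\label{E:TVPn}\tag{TVP $n$}
\partial_tu+\frac1{2n}\partial_{xx}u
+\inf_{a\in\R^d}\left[a\cdot\partial_xu+\ell(t,a)\right]=0,\qquad u(T,\cdot)=h.
\end{equation}
With $\cX^{1,1}(t,x):=\{x_{\wedge t}+A^a:\,a\in L^1_{t,T}\}$, the deterministic
value function is
\begin{align*}
v_0(t,x):=\inf_{y\in\cX^{1,1}(t,x)}\left[\int_t^T\ell(s,y'(s))\,ds+h(y)\right],
\end{align*}
and its HJB equation is
\begin{equation}\label{E:TVP0}\tag{TVP}
\partial_tu+\inf_{a\in\R^d}\left[a\cdot\partial_xu+\ell(t,a)\right]=0,
\qquad u(T,\cdot)=h.
\end{equation}

\section{Notions of solutions of path-dependent HJB equations}

\subsection{Dini solutions}
For $\sigma\ge0$, $t<T$, $x\in\Omega$, and $a\in\R^d$, put
\begin{align*}
D_\sigma u(t,x;a):=\varlimsup_{\delta\downarrow0}
\frac{\Mean\, u\big(t+\delta,x_{\wedge t}+(\sigma W+A^a)^t\big)-u(t,x)}{\delta}.
\end{align*}
In the notation of \cite{BK22}, this is $d_+u(t,x)(1,a)$ if $\sigma=0$ and
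$d^{1,2}_+u(t,x)(1,a,n^{-1}I_d)$ if $\sigma=n^{-1/2}$.

\begin{definition}\label{D:Dini}
A u.s.c.~function $u:[0,T]\times\Omega\to\R$ is a \emph{$\sigma$-subsolution} if
$u(T,\cdot)\le h$ and
\begin{align}\label{E:Dini}
D_\sigma u(t,x;a)+\ell(t,a)\ge0\qquad\text{for all $t<T$, $x\in\Omega$, $a\in\R^d$.}
\end{align}
The \emph{Dini subsolutions} of \eqref{E:TVPn} and of \eqref{E:TVP0} are the
$\sigma$-subsolutions for $\sigma=n^{-1/2}$ and for $\sigma=0$, respectively.
A \emph{bounded maximal Dini subsolution} is a bounded Dini subsolution that
dominates all bounded Dini subsolutions.
\end{definition}

\begin{remark}
The definition of maximality in \cite{BK22} does not restrict the competitors, but
the property proved there is the one above (see Theorem~7.2 in \cite{BK22}). Some
restriction is necessary. For bounded $h$ and $\sigma>0$, the unbounded function
$(T-t)\exp(\abs{x(t)}^4)-\norm{h}_\infty$ satisfies \eqref{E:Dini}, because the
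expectations are $+\infty$. For $\sigma=0$, \cite{BK22} admits the value $\infty$ and
imposes \eqref{E:Dini} only on $\mathrm{dom}(u)$. Then the function equal to $\infty$
for $t\le T/2$ and to $-\norm{h}_\infty$ for $t>T/2$ is a subsolution. We will
dominate every subsolution that is bounded from above.
\end{remark}

\subsection{Minimax solutions}
\begin{definition}
Let $u:[0,T]\times\Omega\to\R\cup\{\infty\}$ be l.s.c.

(i) It is a \emph{minimax supersolution} of \eqref{E:TVP0} if $u(T,\cdot)\ge h$ and,
at all $(t,x)\in\mathrm{dom}(u)$ with $t<T$,
\begin{align}\label{E:Super}
\inf_{y\in\cX^{1,1}(t,x)}\varliminf_{\delta\downarrow0}\frac1\delta
\left[u(t+\delta,y)-u(t,x)+\int_t^{t+\delta}\ell(s,y'(s))\,ds\right]\le0.
\end{align}

(ii) It is an \emph{l.s.c.~minimax subsolution} of \eqref{E:TVP0} if
$u(T,\cdot)\le h$ and
\begin{align}\label{E:Sub}
\varliminf_{\delta\downarrow0}\frac1\delta
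\left[u(t-\delta,y)-u(t,y)-\int_{t-\delta}^t\ell(s,y'(s))\,ds\right]\le0
\end{align}
whenever $0\le t_0<t\le T$, $x\in\Omega$, $y\in\cX^{1,1}(t_0,x)$, and both $u(t,y)$
and $\int_{t_0}^t\ell(s,y'(s))\,ds$ are finite.

(iii) It is an \emph{l.s.c.~minimax solution} of \eqref{E:TVP0} if (i) and (ii) hold.
\end{definition}

\section{Main results}

The following is Theorem~4.1 of \cite{BK22} without its requirement that
$\phi(r)=r^p$ for some $p>1$.

\begin{theorem}\label{T:Main}
Suppose that (H1) and (H2) hold and that $h$ is bounded and continuous.

(a) The function $v_0$ is continuous, and $v_n\to v_0$ uniformly on compact subsets
of $[0,T]\times\Omega$.

(b) Among functions bounded from below, $v_0$ is the only l.s.c.~minimax solution
of \eqref{E:TVP0}.

(c) If $\ell$ is also continuous and real-valued, then $v_n$, $n\in\N$, and $v_0$ are
the unique bounded maximal Dini subsolutions of \eqref{E:TVPn} and \eqref{E:TVP0},
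respectively.
\end{theorem}

\begin{proof}
Part (a) is proved in Section~\ref{S:Convergence}. Parts (b) and (c) follow from
the next theorem, since two maximal subsolutions dominate each other.
\end{proof}

The same arguments cover the semi-continuous terminal data of Theorems~4.3 and~7.2
in \cite{BK22}.

\begin{theorem}\label{T:Semi}
Suppose that (H1) holds.

(a) If $h$ is l.s.c.~and bounded from below, then the conclusion of
Theorem~\ref{T:Main}~(b) holds.

(b) If $h$ is u.s.c.~and bounded and $\ell$ is continuous and real-valued, then
$v_n$ and $v_0$ are bounded Dini subsolutions of \eqref{E:TVPn} and \eqref{E:TVP0},
respectively. Each of them dominates all Dini subsolutions of its equation that are
bounded from above.
\end{theorem}

\begin{proof}
Part (b) is proved in Section~\ref{S:2ndOrder} and part (a) in
Section~\ref{S:1stOrder}.
\end{proof}

\section{Proof of the convergence result}\label{S:Convergence}
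Hypothesis (H1) is in force from now on. We begin with Tonelli's compactness argument.

\begin{lemma}\label{L:Tonelli}
Let $s_k\le t_k$ with $s_k\to s$ and $t_k\to t$. Let $a_k\in L^1_{s_k,t_k}$ be such
that the numbers $I_k:=\int_{s_k}^{t_k}\ell(r,a_k(r))\,dr$ are bounded. Then there is
an $a\in L^1_{s,t}$ such that, along a subsequence, $A^{a_k}\to A^a$ in $\Omega$ and
$\int_s^t\ell(r,a(r))\,dr\le\varliminf_kI_k$.
\end{lemma}

\begin{proof}
By (H1), for each $\eta>0$ there is an $R$ with $\abs{z}\le R+\eta\,\ell(r,z)$ for
all $(r,z)$. Hence $\int_E\abs{a_k}\,dr\le R\abs{E}+\eta I_k$ for all Borel sets $E$,
so $(a_k)$ is uniformly integrable. By the Dunford-Pettis theorem, a subsequence
converges weakly in $L^1$ to some $a$, which we may take in $L^1_{s,t}$. The paths
$A^{a_k}$ are equicontinuous and converge pointwise to $A^a$, hence uniformly.
For $s<s'<t'<t$, the functional $z\mapsto\int_{s'}^{t'}\ell(r,z(r))\,dr$ is convex
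and, by Fatou's lemma, l.s.c.~on $L^1$. It is therefore weakly l.s.c., and its value
at $a$ is at most $\varliminf_kI_k$. Let $s'\downarrow s$ and $t'\uparrow t$.
\end{proof}

A controller who knows the entire uncontrolled path $y\in\Omega$ achieves the value
\begin{align}\label{E:V}
V(t,y):=\inf_{a\in L^1_{t,T}}\left[\int_t^T\ell(s,a(s))\,ds+h(y+A^a)\right].
\end{align}
Note that $v_0(t,x)=V(t,x_{\wedge t})$.

\begin{lemma}\label{L:V}
Let $h$ be l.s.c.~and bounded from below. Then $V$ is bounded from below and
l.s.c.~for the product topology, and the infimum in \eqref{E:V} is attained whenever
it is finite.
\end{lemma}

\begin{proof}
Clearly $V\ge\inf h$. Suppose that $(t_k,y_k)\to(t,y)$ and $V(t_k,y_k)\to c<\infty$.
Apply Lemma~\ref{L:Tonelli} to $k^{-1}$-optimal controls $a_k\in L^1_{t_k,T}$. Since
$h$ is l.s.c., the limit $a\in L^1_{t,T}$ satisfies
$\int_t^T\ell(s,a(s))\,ds+h(y+A^a)\le c$. Thus $V(t,y)\le c$. A constant sequence
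$(t_k,y_k)$ yields a minimizer.
\end{proof}

Next, we place all the control problems in one family. Let $h$ be bounded. For
$\sigma\ge0$, $(t,x)\in[0,T]\times\Omega$, and $b\in\cL_b$, the state and the cost
along a noise path $w\in\Omega$ are
\begin{align}\label{E:YC}
Y(w):=x_{\wedge t}+(\sigma w+A^b(w))^t,\qquad
C(w):=\int_t^T\ell(s,b(s,w))\,ds+h(Y(w)).
\end{align}
Put
\begin{align*}
J(\sigma,t,x;b):=\Mean\,C(W),\qquad v(\sigma,t,x):=\inf_{b\in\cL_b}J(\sigma,t,x;b).
\end{align*}
For each $w$, the function $b(\cdot,w)\bfone_{[t,T]}$ is admissible in \eqref{E:V}.
Hence
\begin{align}\label{E:Pathwise}
C(w)\ge V(t,x_{\wedge t}+\sigma w^t).
\end{align}
Let $\cA_t$ be the set of all $b\in\cL_b$ with $b(s,w)=b(s,w^t)$ for all $(s,w)$.

\begin{lemma}\label{L:Family}
Suppose that (H2) holds and that $h$ is u.s.c.~and bounded.

(a) We have $v(\sigma,t,x)=\inf_{b\in\cA_t}J(\sigma,t,x;b)$.

(b) We have $v(n^{-1/2},\cdot,\cdot)=v_n$ and $v(0,\cdot,\cdot)=v_0$.

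(c) If $\Mean\int_0^T\ell(s,b(s,W))\,ds<\infty$, then $J(\cdot\,;b)$ is u.s.c.~in
$(\sigma,t,x)$. The function $v$ is bounded and u.s.c.~in $(\sigma,t,x)$.
\end{lemma}

\begin{proof}
(a) For $b\in\cL_b$ and $w\in\Omega$, the control
$b_w(s,\omega):=b(s,w_{\wedge t}+\omega^t)$ belongs to $\cA_t$. Since $W_{\wedge t}$
and $W^t$ are independent, $J(\sigma,t,x;b)=\int J(\sigma,t,x;b_w)\,\Prob(dw)$.

(b) Let $\sigma=n^{-1/2}$. A control $a$ in the definition of $v_n(t,x)$ has the same
cost as the element $b(s,w):=a(s,x_{\wedge t}+\sigma w^t)$ of $\cA_t$. Conversely, each
$b\in\cA_t$ arises in this way on $[t,T]$, namely from
$a(s,\omega):=\bfone_{[t,T]}(s)\,b(s,\omega^t/\sigma)$. Now apply (a).

Let $\sigma=0$. By \eqref{E:Pathwise}, $v(0,t,x)\ge v_0(t,x)$. Given $a\in L^1_{t,T}$
with finite cost, put $b_N:=a\bfone_{\{\abs{a}\le N\}}\in\cL_b$. Then
$A^{b_N}\to A^a$ in $\Omega$ and $\ell(s,b_N(s))\le\ell(s,a(s))+\ell(s,0)$. Dominated
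convergence and the upper semi-continuity of $h$ give
\begin{align*}
v(0,t,x)\le\varlimsup_NJ(0,t,x;b_N)\le\int_t^T\ell(s,a(s))\,ds+h(x_{\wedge t}+A^a).
\end{align*}

(c) For such $b$, the expected running cost is continuous in $t$. For each $w$, the
path $Y(w)$ is continuous in $(\sigma,t,x)$, so $\Mean\,h(Y(W))$ is u.s.c.~by Fatou's
lemma. By (H2), any $b$ with $J(\sigma,t,x;b)<\infty$ satisfies the integrability
condition once it is set to zero on $[0,t)$, and this does not change
$J(\sigma,t,x;b)$. So $v$ is an infimum of u.s.c.~functions. Finally, the control
$b=0$ shows that $\abs{v}\le\norm{h}_\infty+\int_0^T\ell(s,0)\,ds$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:Main}~(a)]
Let $(\sigma_k,t_k,x_k)\to(0,t,x)$. By \eqref{E:Pathwise}, Lemma~\ref{L:V}, and
Fatou's lemma,
\begin{align*}
\varliminf_kv(\sigma_k,t_k,x_k)
\ge\varliminf_k\Mean\,V\big(t_k,(x_k)_{\wedge t_k}+\sigma_kW^{t_k}\big)
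\ge V(t,x_{\wedge t})=v_0(t,x).
\end{align*}
By Lemma~\ref{L:Family}, $\varlimsup_kv(\sigma_k,t_k,x_k)\le v_0(t,x)$. The choice
$\sigma_k=0$ shows that $v_0$ is continuous. The choice $\sigma_k=n_k^{-1/2}$ then
shows that $(v_{n_k}-v_0)(t_k,x_k)\to0$ whenever $n_k\to\infty$ and $(t_k,x_k)$
converges. This is uniform convergence on compact sets.
\end{proof}

\section{The second order HJB equations}\label{S:2ndOrder}
In this section, $h$ is u.s.c.~and bounded and $\ell$ is continuous and real-valued.
In particular, (H2) holds, and the cost $C$ of each control in $\cL_b$ is bounded.
We fix $\sigma\ge0$ and drop it from $J$ and $v$. The degenerate case $\sigma=0$ is
included.

\begin{lemma}\label{L:Existence}
The function $v$ is a bounded $\sigma$-subsolution.
\end{lemma}

\begin{proof}
By Lemma~\ref{L:Family}, $v$ is bounded and u.s.c., and clearly $v(T,\cdot)=h$. Fix
$t<r\le T$, $x\in\Omega$, and $a\in\R^d$, and put
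$Z:=x_{\wedge t}+(\sigma W+A^a)^t$. As $\ell$ is continuous, \eqref{E:Dini} follows
from
\begin{align}\label{E:DPP}
v(t,x)\le\int_t^r\ell(s,a)\,ds+\Mean\,v(r,Z).
\end{align}

For each rational $q$, the open sets $\{J(r,\cdot\,;b)<q\}$, $b\in\cA_r$, cover
$\{v(r,\cdot)<q\}$ by Lemma~\ref{L:Family}. Since $\Omega$ is a separable metric
space, countably many of them suffice. Hence there are $b_1,b_2,\ldots\in\cA_r$ with
$v(r,\cdot)=\inf_kJ(r,\cdot\,;b_k)$.

Fix $m\in\N$, and let $\kappa$ be the first index $k\le m$ that minimizes
$J(r,Z;b_k)$. This index is $\cF_r$-measurable, because it depends only on
$Z_{\wedge r}$. So the control $b$ that equals $a$ on $[0,r)$ and $b_\kappa$ on $[r,T]$
belongs to $\cL_b$. Started from $(t,x)$, it produces the state
$Z_{\wedge r}+(\sigma W+A^{b_\kappa})^r$. Each $b_k$ is a function of $W^r$, which is
independent of $\cF_r$. Conditioning on $\cF_r$ therefore gives
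\begin{align*}
v(t,x)\le J(t,x;b)=\int_t^r\ell(s,a)\,ds+\Mean\min_{k\le m}J(r,Z;b_k).
\end{align*}
Letting $m\to\infty$ yields \eqref{E:DPP} by dominated convergence.
\end{proof}

We use Lusin's theorem in the following form (Theorem~17.12 in \cite{Kechris}): for
every Borel map $f:\Omega\to\R^N$ and every $\eps>0$, there is a compact set
$K\subset\Omega$ with $\Prob(K)>1-\eps$ such that $f\vert_K$ is continuous.

A \emph{step control} on $[t_0,T]$ is a process
$b(s,w)=\sum_{i=0}^{m-1}\beta_i(w)\bfone_{[s_i,s_{i+1})}(s)$, where
$t_0=s_0<\cdots<s_m=T$ and each $\beta_i$ is bounded and $\cF_{s_i}$-measurable.

\begin{lemma}\label{L:Maximum}
Let $u$ be a $\sigma$-subsolution that is bounded from above. Then
$u(t_0,x)\le J(t_0,x;b)$ for all $t_0<T$, $x\in\Omega$, and all step controls $b$
on $[t_0,T]$.
\end{lemma}

\begin{proof}
Let $Y$ and $C$ be given by \eqref{E:YC} for the initial data $(t_0,x)$. Put
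\begin{align*}
U(t,w):=u(t,Y(w))+\int_{t_0}^t\ell(s,b(s,w))\,ds,\qquad (t,w)\in[t_0,T]\times\Omega.
\end{align*}
This function is Borel and non-anticipating, $U(t_0,\cdot)=u(t_0,x)$, and
$U(T,\cdot)\le C$. Choose a constant $M$ with $U\le M$ and $\abs{C}\le M$.

\textit{Step~1 (the Dini inequality for $U$).}
Let $t\in[s_i,s_{i+1})$, $w\in\Omega$, and $a:=\beta_i(w)$. Along every path that
agrees with $w$ on $[0,t]$, the control equals $b(\cdot,w)$ on $[t_0,t]$ and $a$ on
$[t,s_{i+1})$. So, for $0<\delta<s_{i+1}-t$,
\begin{align*}
\Mean\,U(t+\delta,w_{\wedge t}+W^t)-U(t,w)
&=\Mean\,u\big(t+\delta,Y(w)_{\wedge t}+(\sigma W+A^a)^t\big)\\
&\qquad-u(t,Y(w))+\int_t^{t+\delta}\ell(s,a)\,ds.
\end{align*}
By \eqref{E:Dini} and the continuity of $\ell$,
\begin{align}\label{E:DiniU}
\varlimsup_{\delta\downarrow0}\frac{\Mean\,U(t+\delta,w_{\wedge t}+W^t)-U(t,w)}{\delta}
\ge0\qquad\text{on $[t_0,T)\times\Omega$.}
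\end{align}

\textit{Step~2 (the test function).}
Let $\eps>0$. By Lusin's theorem, there is a compact set $K$ with $\Prob(K)>1-\eps$
on which $\beta_0,\ldots,\beta_{m-1}$, and $C$ are continuous. Then $Y\vert_K$ is
continuous, so the restriction of $U$ to $[t_0,T]\times K$ is u.s.c.~for the product
topology. Define
\begin{align*}
F:=C\,\bfone_K+M\,\bfone_{\Omega\setminus K},\qquad
g(t,w):=\Mean\,F(w_{\wedge t}+W^t).
\end{align*}
The bounded function $F$ is l.s.c.~on $\Omega$, since its sublevel sets are closed
subsets of $K$ or equal to $\Omega$. By Fatou's lemma, $g$ is l.s.c.~for the product
topology. Moreover, $g$ is non-anticipating, $g(T,\cdot)=F\ge U(T,\cdot)$, and the
independence of increments gives
\begin{align}\label{E:Martingale}
\Mean\,g(r,w_{\wedge t}+W^t)=g(t,w)\qquad\text{for $0\le t\le r\le T$.}
\end{align}

\textit{Step~3 (the maximum principle).}
We claim that
\begin{align*}
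\Phi(t,w):=U(t,w)-g(t,w)-\eps(T-t)\le0\qquad\text{on $[t_0,T]\times\Omega$.}
\end{align*}
Suppose not. At any point with $\Phi(t,w)>0$, we have $g(t,w)<M$, so
$w_{\wedge t}+W^t\in K$ with positive probability. In particular, some path in $K$
agrees with $w$ on $[0,t]$, and $\Phi(t,\cdot)$ takes the same value at that path.
Thus the supremum of $\Phi$ over $[t_0,T]\times\Omega$ equals its supremum over the
compact set $[t_0,T]\times K$, on which $\Phi$ is u.s.c. It is therefore attained at
some $(t,w)$, and $t<T$ because $\Phi(T,\cdot)\le0$. For $0<\delta\le T-t$,
maximality and \eqref{E:Martingale} give
\begin{align*}
0&\ge\Mean\,\Phi(t+\delta,w_{\wedge t}+W^t)-\Phi(t,w)\\
&=\Mean\,U(t+\delta,w_{\wedge t}+W^t)-U(t,w)+\eps\delta.
\end{align*}
This contradicts \eqref{E:DiniU} and proves the claim.

Taking expectations in $\Phi(t_0,W)\le0$, we obtain
\begin{align*}
u(t_0,x)\le\Mean\,F(W)+\eps T\le J(t_0,x;b)+(2M+T)\,\eps.
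\end{align*}
The constant $M$ does not depend on $\eps$, so we may let $\eps\downarrow0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:Semi}~(b)]
By Lemmata~\ref{L:Family}~(b) and \ref{L:Existence}, it remains to show that $u\le v$
for every $\sigma$-subsolution $u$ that is bounded from above. This is clear at time
$T$. Fix $t_0<T$, $x\in\Omega$, and $b\in\cL_b$. For $m\in\N$, put
$\delta:=(T-t_0)/m$ and $s_i:=t_0+i\delta$, and consider the step control
\begin{align*}
b_m(s,w):=\sum_{i=1}^{m-1}\bfone_{[s_i,s_{i+1})}(s)\,
\frac1\delta\int_{s_{i-1}}^{s_i}b(r,w)\,dr.
\end{align*}
These controls are uniformly bounded. For each $w$, we have $b_m(s,w)\to b(s,w)$ at
every Lebesgue point $s\in(t_0,T)$ of $b(\cdot,w)$, hence for a.e.~$s$. So, for each
$w$, the running costs converge and the states converge in $\Omega$. As $h$ is
u.s.c.~and bounded, Lemma~\ref{L:Maximum} and Fatou's lemma give
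\begin{align*}
u(t_0,x)\le\varlimsup_mJ(t_0,x;b_m)\le J(t_0,x;b).
\end{align*}
Now take the infimum over $b$.
\end{proof}

\section{The first order HJB equation}\label{S:1stOrder}
Only minimax solutions are left. Here, too, each comparison follows by examining
an extremal point.

\begin{proof}[Proof of Theorem~\ref{T:Semi}~(a)]
(i) \textit{The function $v_0$ is a solution.}
By Lemma~\ref{L:V}, $v_0$ is l.s.c.~and bounded from below, and $v_0(T,\cdot)=h$. If
$y\in\cX^{1,1}(t_0,x)$ and $t_0\le s\le t$, then concatenation of paths gives
\begin{align*}
v_0(s,y)\le\int_s^t\ell(r,y'(r))\,dr+v_0(t,y),
\end{align*}
which implies \eqref{E:Sub}. If $v_0(t,x)<\infty$, then Lemma~\ref{L:V} provides an
optimal $y\in\cX^{1,1}(t,x)$. This path is also admissible for $v_0(t+\delta,y)$, so
\begin{align*}
v_0(t,x)\ge\int_t^{t+\delta}\ell(r,y'(r))\,dr+v_0(t+\delta,y),
\end{align*}
which implies \eqref{E:Super}.

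(ii) \textit{Every l.s.c.~minimax subsolution $u$ satisfies $u\le v_0$.}
Fix $(t_0,x)$, $\eps>0$, and a path $y\in\cX^{1,1}(t_0,x)$ with finite cost. The
function
\begin{align*}
f(t):=u(t,y)+\int_{t_0}^t\ell(s,y'(s))\,ds+\eps t
\end{align*}
is l.s.c.~on $[t_0,T]$ and finite at $T$, so it attains a finite minimum at some $t$.
If $t>t_0$, then the bracket in \eqref{E:Sub} is at least $\eps\delta$ for all small
$\delta$, which is impossible. Hence $f(t_0)\le f(T)$, and therefore
\begin{align*}
u(t_0,x)\le\int_{t_0}^T\ell(s,y'(s))\,ds+h(y)+\eps T.
\end{align*}
Let $\eps\downarrow0$ and minimize over $y$.

(iii) \textit{Every minimax supersolution $u$ that is bounded from below satisfies
$u\ge v_0$.}
Fix $(t_0,x)\in\mathrm{dom}(u)$ and $\eps>0$. For $t\in[t_0,T]$ and $a\in L^1_{t_0,t}$,
put
\begin{align*}
G(t,a):=u(t,x_{\wedge t_0}+A^a)+\int_{t_0}^t\ell(s,a(s))\,ds-\eps t.
\end{align*}
We have $G(t_0,0)<\infty$, and $u$ is l.s.c.~and bounded from below. So
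Lemma~\ref{L:Tonelli}, applied to a minimizing sequence, yields a minimizer $(t,a)$
of $G$. Put $z:=x_{\wedge t_0}+A^a$ and note that $(t,z)\in\mathrm{dom}(u)$.

Suppose that $t<T$. For $y\in\cX^{1,1}(t,z)$ and $0<\delta\le T-t$, comparison with
the pair $(t+\delta,y'\bfone_{[t_0,t+\delta]})$ gives
\begin{align*}
u(t+\delta,y)-u(t,z)+\int_t^{t+\delta}\ell(s,y'(s))\,ds\ge\eps\delta.
\end{align*}
This contradicts \eqref{E:Super} at $(t,z)$. Hence $t=T$, and $u(T,\cdot)\ge h$ yields
\begin{align*}
v_0(t_0,x)-\eps T\le G(T,a)\le G(t_0,0)\le u(t_0,x).
\end{align*}
Let $\eps\downarrow0$. Together, (i)--(iii) prove the assertion.
\end{proof}

\section{Conclusion}
The vanishing viscosity theorem of \cite{BK22}, with all of its well-posedness
statements, follows from three extremal arguments, one pasting of controls, and the
pathwise bound \eqref{E:Pathwise}. The Feynman-Kac formula for BSDEs in \cite{BK22}
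is a separate result, which we neither use nor reprove.

The proof of Lemma~\ref{L:Maximum} depends on the control being constant for a short
time and on the state being a continuous function of the noise on $K$. It would be
interesting to know whether it can be adapted to the state-dependent and controlled
volatilities of \cite{Keller24}.

\begin{thebibliography}{99}

\bibitem{BLT}
J.~Backhoff-Veraguas, D.~Lacker, and L.~Tangpi,
\emph{Nonexponential Sanov and Schilder theorems on Wiener space: BSDEs,
Schr\"odinger problems and control}, Ann. Appl. Probab. \textbf{30} (2020),
1321--1367.

\bibitem{BandiniKeller}
E.~Bandini and C.~Keller,
\emph{Path-dependent Hamilton-Jacobi equations with $u$-dependence and
time-measurable Hamiltonians}, arXiv:2408.02145.

\bibitem{BK18}
E.~Bayraktar and C.~Keller,
\emph{Path-dependent Hamilton-Jacobi equations in infinite dimensions},
J. Funct. Anal. \textbf{275} (2018), 2096--2161.

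\bibitem{BK22}
E.~Bayraktar and C.~Keller,
\emph{Path-dependent Hamilton-Jacobi equations with super-quadratic growth in the
gradient and the vanishing viscosity method}, SIAM J. Control Optim. \textbf{60}
(2022); arXiv:2102.00038.

\bibitem{BT11}
B.~Bouchard and N.~Touzi,
\emph{Weak dynamic programming principle for viscosity solutions},
SIAM J. Control Optim. \textbf{49} (2011), 948--962.

\bibitem{Cesari}
L.~Cesari, \emph{Optimization---theory and applications}, Springer, New York, 1983.

\bibitem{CGRR}
A.~Cosso, F.~Gozzi, M.~Rosestolato, and F.~Russo,
\emph{Path-dependent Hamilton-Jacobi-Bellman equation: Uniqueness of Crandall-Lions
viscosity solutions}, arXiv:2107.05959.

\bibitem{DMF}
G.~Dal Maso and H.~Frankowska,
\emph{Value functions for Bolza problems with discontinuous Lagrangians and
Hamilton-Jacobi inequalities}, ESAIM Control Optim. Calc. Var. \textbf{5} (2000),
369--393.

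\bibitem{Kechris}
A.~S.~Kechris, \emph{Classical descriptive set theory}, Springer, New York, 1995.

\bibitem{Keller24}
C.~Keller, \emph{Mean viability theorems and second-order Hamilton-Jacobi equations},
arXiv:2208.13276.

\bibitem{Madansky}
A.~Madansky, \emph{Inequalities for stochastic linear programming problems},
Management Sci. \textbf{6} (1960), 197--204.

\bibitem{Ren17}
Z.~Ren, \emph{Perron's method for viscosity solutions of semilinear path dependent
PDEs}, arXiv:1503.02169.

\bibitem{RTZ20}
Z.~Ren, N.~Touzi, and J.~Zhang,
\emph{Comparison of viscosity solutions of semilinear path-dependent PDEs},
SIAM J. Control Optim. \textbf{58} (2020), 277--302.

\bibitem{Rogers}
L.~C.~G.~Rogers, \emph{Pathwise stochastic optimal control},
SIAM J. Control Optim. \textbf{46} (2007), 1116--1132.

\bibitem{Rudin}
W.~Rudin, \emph{Real and complex analysis}, 3rd ed., McGraw-Hill, New York, 1987.

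\bibitem{Sritharan}
S.~S.~Sritharan, \emph{Stochastic analysis and control of geometric evolutions},
arXiv:2612.00665.

\bibitem{Subbotina06}
N.~N.~Subbotina, \emph{The method of characteristics for Hamilton-Jacobi equations
and applications to dynamical optimization}, J. Math. Sci. \textbf{135} (2006),
2955--3091.

\bibitem{Zhou23}
J.~Zhou, \emph{Viscosity solutions to second order path-dependent
Hamilton-Jacobi-Bellman equations and applications}, Ann. Appl. Probab. \textbf{33}
(2023); arXiv:2005.05309.

\end{thebibliography}
\end{document}
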